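\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\qed}{\hspace*{\fill} $\Box$\par\medskip}
\newcommand{\pf}[1]{\par\noindent{\em Proof#1}: }
\newcommand{\SF}{{\cal SF}}
\newcommand{\HSF}{{\cal HSF}}
\newcommand{\CSF}{{\cal CSF}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{The query complexity of testing every property on hierarchical scale-free multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito proved that every property is testable with a constant number of queries on
hierarchical scale-free (HSF) multigraphs with power-law exponent $\gamma>2$.
We determine the query complexity of the hardest property for every $\gamma>1$.
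It is $\Theta(n^{2/\gamma})$ for $\gamma<2$, $\Theta(n\log n)$ for $\gamma=2$,
$2^{\Theta(\epsilon^{-2/(\gamma-2)})}$ for $2<\gamma<4$,
$2^{\Theta(\epsilon^{-1}\log(1/\epsilon))}$ for $\gamma=4$, and
$2^{\Theta(1/\epsilon)}$ for $\gamma>4$.
The lower bounds assume only that the parameters of the class admit all paths.
We also prove Ito's conjecture that hyperfiniteness, and with it testability, survives when
the isolated cliques of the hierarchy are replaced by isolated dense subgraphs.
Finally, we find how much isolation is needed. Where HSF allows a clique of size $k$ fewer than $k$
outgoing edges, one may allow $k^2\log\log k$, but not $k^2(\log\log k)^{1+\eta}$ for any $\eta>0$.
\end{abstract}

\section{Introduction}

Many networks are too large to be read, and property testing asks what can be decided about them
from a few local queries. The strongest answers are {\em universal} ones, which say that every
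property can be tested on some class of inputs. Newman and Sohler~\cite{NS} gave such an answer for
hyperfinite graphs of bounded degree. Web graphs and social networks, however, have vertices of very
large degree, and for unbounded degrees few universal results are known.

Ito~\cite{Ito} obtained one for a class modelled on such networks. His hierarchical scale-free
(HSF) multigraphs, which build on a model of Shigezumi, Uno, and Watanabe~\cite{SUW}, obey a power
law with exponent $\gamma$, and shrink to bounded size under repeated contraction of isolated
cliques. He showed that every property is testable on HSF if $\gamma>2$.
This leaves three questions. How many queries are needed? What happens for $\gamma\le 2$?
Can isolated cliques be relaxed to isolated dense subgraphs, as conjectured at the end of~\cite{Ito}?
We answer all three (Theorems~\ref{th:main} and~\ref{th:dense}):

\begin{quote}
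{\em The complexity of testing on HSF has phase transitions at $\gamma=2$ and $\gamma=4$, and we give
matching bounds in all five regimes. For $\gamma>2$, every property stays testable if the hierarchy
is made of dense subgraphs whose outgoing edges are at most a constant times their inner edges.}
\end{quote}

\subsection{Definitions}

A {\em graph} $G=(V,E)$ is an undirected multigraph without loops, and $n=|V|$.
Edges are counted with multiplicity. For $X\subseteq V$, let $e(X)$ and $d(X)$ be the numbers of
edges with two ends and with exactly one end in $X$, respectively. Thus $d(v)$ is the degree of $v$.
{\em Contracting} $X$ merges it into one vertex, deletes the edges inside $X$, and keeps all other
edges. The graph $G|\delta$ is obtained by deleting every edge that meets a vertex of degree greater
than $\delta$. Logarithms written $\log$ are binary.

A {\em property} is a family of graphs closed under isomorphism. For $n$-vertex graphs, $m(G,G')$ is
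the least number of edge insertions and deletions that make $G$ isomorphic to $G'$, and
$\dist(G,G')=m(G,G')/n$. The distance to a property is the distance to its nearest $n$-vertex member.
Distance at most $\epsilon$ is called {\em $\epsilon$-close}, and larger distance {\em $\epsilon$-far}.

\begin{df}[query complexity]
An algorithm knows $n$ and may ask for the degree of a vertex, the $i$th neighbor of a vertex, or the
multiplicity of a pair. It is an {\em $\epsilon$-tester} for a property $P$ on a class ${\cal C}$ if,
for every input $G\in{\cal C}$, with probability at least $2/3$ it accepts when $G\in P$ and rejects
when $G$ is $\epsilon$-far from $P$. The property is {\em testable} if for every $\epsilon>0$ this can
be done with a number of queries independent of $n$. Let $q({\cal C},n,\epsilon)$ be the least $q$
such that every property has an $\epsilon$-tester with at most $q$ queries on the $n$-vertex graphs of
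${\cal C}$.
\end{df}

As in~\cite{Ito,NS}, only queries are counted. Our algorithms use no pair queries, and our lower
bounds allow them. Hard properties for different $n$ can always be merged into a single property.

\begin{df}[hyperfinite]
A graph is {\em $(s,\epsilon)$-hyperfinite} if deleting at most $\epsilon n$ edges leaves components
with at most $s$ vertices. A class is {\em hyperfinite} if for every $\epsilon>0$ there is an $s$ such
that all its members are $(s,\epsilon)$-hyperfinite.
\end{df}

\begin{df}[SF and HSF~\cite{Ito}]\label{df:HSF}
For $c,\gamma>1$, the class $\SF(c,\gamma)$ consists of the graphs that have at most $cni^{-\gamma}$
vertices of degree $i$, for every $i\ge2$. An {\em isolated clique}~\cite{II} is a set $Q$ of at least
two pairwise adjacent vertices with $d(Q)<|Q|$. The class $\HSF(c,\gamma,n_0)$ consists of the graphs
in $\SF(c,\gamma)$ that can be reduced to fewer than $n_0$ vertices by repeatedly contracting an
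isolated clique of the current graph.
\end{df}

In~\cite{Ito} all isolated cliques are contracted simultaneously, round by round. This gives the same
class (Lemma~\ref{lm:order}).

\subsection{Our contribution and related work}

Our main result is the following. Implicit constants may depend on the parameters of the class.

\begin{thm}\label{th:main}
Let $\gamma>1$, $c\ge2^\gamma$, and $n_0\ge2$. For every sufficiently small $\epsilon>0$ and every $n$
that is sufficiently large in terms of $\epsilon$,
$$
q(\HSF(c,\gamma,n_0),n,\epsilon)=
\begin{cases}
\Theta(n^{2/\gamma}) & \text{if } 1<\gamma<2,\\
\Theta(n\log n) & \text{if } \gamma=2,\\
2^{\Theta(\epsilon^{-2/(\gamma-2)})} & \text{if } 2<\gamma<4,\\
2^{\Theta(\epsilon^{-1}\log(1/\epsilon))} & \text{if } \gamma=4,\\
2^{\Theta(1/\epsilon)} & \text{if } \gamma>4.
\end{cases}
$$
The upper bounds hold for all $c>1$ and all $n\ge 2$. They are attained by an algorithm that, with
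probability at least $2/3$, outputs a graph $\epsilon$-close to its input.
\end{thm}

The conditions $c\ge 2^\gamma$ and $n_0\ge2$ say exactly that the class contains all paths.
A lower bound needs some such condition. Indeed, if $c\sum_{i\ge2}i^{1-\gamma}<1$, then the average
degree is below $2$ by a constant, while there are fewer than $n_0$ components, so the class is finite.

The conjecture in~\cite{Ito} does not fix a meaning of ``isolated dense subgraph.'' We use a very
permissive one.

\begin{df}[communities]
Let $\alpha:[2,\infty)\to(0,\infty)$ be nondecreasing and unbounded, and let
$g:[1,\infty)\to[1,\infty)$ be nondecreasing. A set $Q$ of at least two vertices is an
{\em $(\alpha,g)$-community} if
$$
e(Q)\ge\alpha(|Q|)\,|Q| \qquad\text{and}\qquad d(Q)\le g(e(Q))\,e(Q).
$$
The class $\CSF=\CSF(c,\gamma,n_0,\alpha,g)$ consists of the graphs in $\SF(c,\gamma)$ that some
sequence of contractions of $(\alpha,g)$-communities reduces to fewer than $n_0$ vertices.
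\end{df}

Isolated cliques are communities for $\alpha(k)=(k-1)/2$ and $g=1$. More generally, for any constant
$\beta$, a set with average inner degree at least $2\alpha(|Q|)$ that is $\beta$-isolated in the sense
of~\cite{II}, i.e., has $d(Q)<\beta|Q|$, is a community for the constant $g=\max\{1,\beta/\alpha(2)\}$.
The function $\alpha$ may grow arbitrarily slowly. It has to be unbounded, since otherwise an
expander of large constant degree would be a single community.

\begin{thm}\label{th:dense}
Let $\gamma>2$. The class $\CSF$ is hyperfinite, and every property is testable on it, if
\begin{itemize}
\item[(a)] $g$ is bounded, or
\item[(b)] $\alpha(k)=\Omega(k^a)$ for some $a>0$, and $\sum_{j\ge1}1/g(2^{2^j})=\infty$.
\end{itemize}
\end{thm}

Part (a) proves the conjecture. The series in (b) is the exact threshold, already for cliques.

\begin{thm}\label{th:sharp}
Let $\gamma>2$, $c\ge2^\gamma$, $n_0\ge3$, and $\alpha(k)\le(k-1)/2$ for all $k$. If
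$\sum_{j\ge1}1/g(2^{2^j})<\infty$, then there is an $\epsilon>0$ such that
$q(\CSF,n,\epsilon)=\Omega(\sqrt n)$ for infinitely many $n$.
\end{thm}

\paragraph{Related work}
The closest work is~\cite{Ito}, from which we take degree bounding and the bottom-up partitioning of
the structure tree. That paper gives no lower bound and no explicit bound for its tester. The cost it
states for one call to its partitioning oracle amounts to
$2^{O(\epsilon^{-1-2/(\gamma-2)}\log(1/\epsilon))}$. We know of no later improvement.
For forests~\cite{KY} and outerplanar graphs~\cite{BKN} of unbounded degree, every property can be
tested with $\poly(\log n)$ queries. For planar graphs of bounded degree, Basu, Kumar, and
Seshadhri~\cite{BKS} showed that the hardest property needs $2^{\Theta(\epsilon^{-2})}$ queries.
Like~\cite{NS,BKS}, we learn the distribution of the parts of a partition, and like~\cite{BKS} we use a
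birthday argument for lower bounds. Hard properties were built from small pseudorandom sets
in~\cite{GGR}.

Partitioning oracles are due to Hassidim, Kelner, Nguyen, and Onak~\cite{HKNO}. Their general oracle is
too expensive for Theorem~\ref{th:main}. The polynomial oracle of Kumar, Seshadhri, and
Stolman~\cite{KSS} is stated for minor-free classes, whereas HSF contains arbitrarily large cliques.
We therefore prove a polynomial oracle that suits our needs (Lemma~\ref{lm:PO}) from three known
ingredients: truncated random walks~\cite{ST,KSS}, entropy increments~\cite{KV,BDKY}, and correlated
sampling~\cite{KT}. Yoshida~\cite{Yoshida} recently also built a partitioning oracle from the endpoint
distributions of random walks. It applies to all bounded-degree graphs, at a cost that grows with $n$.

\section{Hyperfiniteness and a Global Partition}

\subsection{Degree bounding}

\begin{lm}\label{lm:degree}
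Let $G\in\SF(c,\gamma)$ with $\gamma>2$, and let $\delta\ge2$ be an integer. Then $|E|=O(n)$,
$\sum_{v:\,d(v)>\delta}d(v)=O(n\delta^{2-\gamma})$, and
$$
\sum_{v\in V}\min\{d(v),\delta\}^3=
\begin{cases}
O(n\delta^{4-\gamma}) & \text{if }\gamma<4,\\
O(n\log\delta) & \text{if }\gamma=4,\\
O(n) & \text{if }\gamma>4.
\end{cases}
$$
\end{lm}

\pf{}
The three quantities are at most $n+cn\sum_{i\ge2}i^{1-\gamma}$, $cn\sum_{i>\delta}i^{1-\gamma}$, and
$n+cn\sum_{i\le\delta}i^{3-\gamma}+cn\delta^3\sum_{i>\delta}i^{-\gamma}$, respectively. \qed

The transition at $\gamma=4$ comes from this third moment, which will bound the cost of our partition.

\subsection{Contraction and the structure forest}

\begin{lm}\label{lm:order}
All maximal sequences of contractions of isolated cliques end in the same graph.
\end{lm}

\pf{}
By induction on $n$, it is enough to show that the contractions of two distinct isolated cliques $Q$
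and $Q'$ can be continued to a common graph. If they are disjoint, each remains an isolated clique
after the other is contracted. Otherwise let $i=|Q\cap Q'|\ge1$, $a=|Q\setminus Q'|$, and
$a'=|Q'\setminus Q|$. Then
$$
ia'\le d(Q)\le i+a-1,\qquad ia\le d(Q')\le i+a'-1 .
$$
If one of $a,a'$ were zero, both would be, so $a,a'\ge1$. Adding gives $(i-1)(a+a'-2)\le0$, so
equality holds throughout. Hence $Q\cup Q'$ is a connected component. After either clique is
contracted, this component is an isolated clique, and it contracts to one vertex. \qed

The proof also shows that a round of~\cite{Ito}, in which overlapping isolated cliques are merged into
one vertex,\footnote{Besides the double-isolated-cliques listed in~\cite{Ito}, two isolated cliques of
equal size may share a single vertex. We read the merging convention as covering this case too.}
is a sequence of single contractions. So Definition~\ref{df:HSF} agrees with that of~\cite{Ito}.

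A sequence of contractions defines a {\em structure forest}. Its leaves are the vertices of $G$, and
each contraction creates a node whose children are the contracted vertices. For a node $x$, let $W(x)$
be the set of leaves at or below $x$, let $b_x=d(W(x))$, and let $k_x$ be the number of children.
For $G\in\HSF$ there are fewer than $n_0$ roots, and every child $y$ of a node $x$ satisfies
\begin{equation}\label{eq:mono}
b_y\ \ge\ k_x-1\ \ge\ b_x .
\end{equation}
The first inequality holds because the children form a clique, and the second because it is isolated.

\subsection{A partition with few types of parts}

Our tester pays for the number of isomorphism types of parts, so we control this number directly.

\begin{df}
For a positive integer $t$, let ${\cal F}_t$ be the family of graphs $H$ for which there is a rooted
tree, with positive integer node weights $w$ of total at most $2t$, such that:
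\begin{itemize}
\item[(i)] every vertex $v$ of $H$ is a leaf of the tree, and $d_H(v)\le w(v)$;
\item[(ii)] for every other node $z$ there is an integer $k$ such that $w(z)=k^2$, $z$ has at most $k$
children, and at most $k$ edges of $H$ have exactly one end below $z$.
\end{itemize}
\end{df}

The members of ${\cal F}_t$ have at most $2t$ vertices. Deleting leaves shows that ${\cal F}_t$ is
closed under taking induced subgraphs.

\begin{lm}\label{lm:count}
${\cal F}_t$ contains at most $2^{14t}$ graphs up to isomorphism.
\end{lm}

\pf{}
There are at most $4^{2t}$ choices for the tree, $2^{2t}$ for the weights, and $2^{2t}$ for the set of
leaves that are vertices. Route every edge of $H$ along the tree path between its ends. The tree edge
above a node $z$ carries at most $w(z)$ paths, so the paths have total length at most $2t$.

For each node of type (ii) and each pair of tree edges at it, record how many paths use both.
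A node of weight $k^2$ has at most $\binom{k+1}{2}\le k^2$ such pairs. We thus record at most $2t$
nonnegative integers with sum at most $2t$, which gives at most $2^{4t}$ possibilities.
To recover the paths, it remains to say how these two-edge segments are joined along the tree edge
above each node of type (ii). For a node of weight $k^2$ there are at most $k!\le2^{k^2}$ ways, and
hence at most $2^{2t}$ ways in all. \qed

\begin{lm}\label{lm:partition}
Let $G\in\HSF(c,\gamma,n_0)$, and let $\delta\ge1$ and $t\ge(\delta+1)^2$ be integers. Then $V$ has a
partition such that every part induces a member of ${\cal F}_t$ in $G|\delta$, and the number of edges
of $G|\delta$ between different parts is at most
$$
\frac{12}{t}\sum_{v\in V}\min\{d(v),\delta\}^3+n_0\delta .
$$
\end{lm}

\pf{}
Call a leaf $v$ {\em light} if $d(v)\le\delta$, and put $w(v)=d(v)+1$. Call an inner node $x$
{\em light} if $k_x\le\delta+1$, and put $w(x)=k_x^2$. Light nodes have weight at most $t$.
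By (\ref{eq:mono}), a light node $y$ has $b_y\le\delta$, and its parent, if any, is light.

We process the light nodes from the bottom up, and give each one a subtree $T_x$ with root $x$.
For a leaf, $T_x=\{x\}$. At an inner node $x$, we {\em close} every light child $y$ with
$w(T_y)>t/k_x$, and let $T_x$ consist of $x$ and the trees $T_y$ of the other light children.
Light roots are also closed. Then $w(T_x)\le2t$ for all $x$, and the trees of the closed nodes
partition the light nodes.

The parts are the nonempty sets $V\cap T_y$ with $y$ closed, and the singletons of degree greater than
$\delta$, which are isolated in $G|\delta$. The tree $T_y$ shows that $V\cap T_y$ induces a member of
${\cal F}_t$. Consider an edge between the parts of two closed nodes $y\ne y'$, named so that $y$ is
not an ancestor of $y'$. Then $T_{y'}$ is disjoint from $W(y)$, so the edge leaves $W(y)$. Hence at
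most $\sum_{y\text{ closed}}b_y$ edges of $G|\delta$ are cut.

Roots contribute at most $n_0\delta$ to this sum. If $y$ is closed and has parent $x$, then
(\ref{eq:mono}) gives $b_z\ge b_y\ge k_x-1$ for all $z\in T_y$, and so
$$
b_y\le\frac{b_yk_x\,w(T_y)}{t}\le\frac1t\sum_{z\in T_y}w(z)\,b_z(b_z+1).
$$
The summand is at most $4d(v)^3$ for a light leaf $v$, and at most $k_z^3(k_z-1)\le8(k_z-1)^4$ for a
light inner node $z$. Order the children of every node, and assign to $z$ the leftmost leaf of each of
its children except the first. No leaf is assigned twice. By (\ref{eq:mono}), each of the $k_z-1$
leaves $v$ assigned to a light node $z$ has $\min\{d(v),\delta\}\ge k_z-1$. Therefore the sum of
$(k_z-1)^4$ over the light inner nodes is at most $\sum_v\min\{d(v),\delta\}^3$, and the lemma
follows. \qed

\section{Testing Algorithm}

We do not compute the partition of Lemma~\ref{lm:partition} locally. Instead, we find a coarser
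partition by random walks and refine each of its parts optimally.

\subsection{A polynomial partitioning oracle}

A {\em partitioning oracle} has query access to a graph and, given a vertex, returns the part that
contains it in some partition. The partition depends only on the graph and on a random seed shared by
all calls.

\begin{lm}\label{lm:PO}
Let $\delta,s,\ell$ be positive integers. For $(s,\ell^{-2})$-hyperfinite graphs of maximum degree at
most $\delta$, there is a partitioning oracle with $\poly(\delta,s,\ell)$ queries per call whose parts
have at most $s\ell^2$ vertices, and for which the expected number of cut edges is at most
$$
\delta n\left(\sqrt{2(\ln s+2)/\ell}+4/\ell\right).
$$
\end{lm}

\pf{}
Consider the walk that follows each incident edge with probability $1/(2\delta)$ and otherwise stays.
Its matrix $A$ is symmetric, and $A(v,v)\ge1/2$. Let $p_v^i$ be its distribution after $i$ steps from
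$v$. Put $\tau=1/(s\ell^2)$. Let $\hat p_v^0=p_v^0$, and obtain $\hat p_v^{i+1}$ from $\hat p_v^iA$ by
setting all entries below $\tau$ to zero. Then $\hat p_v^i\le p_v^i$, and $\hat p_v^i$ has at most
$1/\tau$ nonzero entries. For $i\le\ell$ it can be computed with $O(\ell\delta/\tau)$ queries.

{\em The oracle.}
The seed consists of a uniform $j\in\{0,\ldots,\ell-1\}$ and independent exponential variables $\xi_x$
of mean one, for $x\in V$. The {\em center} of $v$ is the vertex $x$ that minimizes
$\xi_x/\hat p_v^j(x)$. The parts are the connected components of the sets of vertices with a common
center. If $\hat p_v^j=0$, then $v$ has no center and is a part by itself. If $x$ is the center of $v$,
then $p_x^j(v)=p_v^j(x)\ge\tau$. So a part has at most $1/\tau$ vertices, and breadth-first search
finds it with $\poly(\delta,s,\ell)$ queries.

{\em Truncation loses little.}
For the analysis, fix a partition into blocks of at most $s$ vertices that cuts at most $n/\ell^2$
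edges. Let $\rho_v$ be the probability that the walk from $v$ leaves its block within $\ell$ steps.
The uniform distribution is stationary, and a stationary step changes blocks with probability at most
$1/(\delta\ell^2)$. Hence $\sum_v\rho_v\le n/(\delta\ell)$.

Let $r^i(x)$ be the probability that the walk from $v$ is at $x$ at time $i$ and has not left its
block. Since $r^{i+1}\le r^iA$ and $r^{i+1}$ has at most $s$ nonzero entries, the quantity
$\sum_x\max\{0,r^i(x)-\hat p_v^i(x)\}$ grows by at most $s\tau$ per step. Thus the loss
$\kappa_v=1-\|\hat p_v^j\|_1$ is at most $\rho_v+1/\ell$, and
\begin{equation}\label{eq:loss}
\sum_v\kappa_v\le2n/\ell .
\end{equation}

{\em Neighbors have similar walks.}
Let $X_0,X_1,\ldots$ be the walk from a uniform vertex, and let $h_i=\Ent(X_i\mid X_0)$ be the
conditional entropy, with natural logarithms. Given $X_0$, the vertex $X_\ell$ has at most
$(\delta+1)^\ell$ possible values, and at most $s$ if the walk stays in its block. Conditioning on
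whether it does, we get
$$
h_\ell\le\ln2+\ln s+\frac{1}{\delta\ell}\cdot\ell\ln(\delta+1)\le\ln s+2 .
$$
By stationarity and the Markov property,
$$
h_{i+1}-h_i=\Ent(X_{i+1}\mid X_0)-\Ent(X_{i+1}\mid X_0,X_1)
=\mathbf{E}\,D_{\rm KL}\big(p^i_{X_1}\,\big\|\,p^{i+1}_{X_0}\big).
$$
We average over $i<\ell$ and use $h_0=0$. Pinsker's and Jensen's inequalities give
$\mathbf{E}\|p^j_{X_1}-p^{j+1}_{X_0}\|_1\le\eta$, where $\eta=\sqrt{2(\ln s+2)/\ell}$.
Now sum the inequality $\|p_u^j-p_v^j\|_1\le\|p_u^j-p_v^{j+1}\|_1+\|p_v^j-p_v^{j+1}\|_1$ over both
orientations of all edges. As $d(v)\le2\delta A(v,v)$, this yields
\begin{equation}\label{eq:smooth}
\mathbf{E}\sum_{(u,v)\in E}\|p_u^j-p_v^j\|_1
\le\delta\,\mathbf{E}\sum_{u,v\in V}A(v,u)\|p_u^j-p_v^{j+1}\|_1\le\delta n\eta .
\end{equation}

{\em Similar walks have the same center.}
Fix $j$ and an edge $(u,v)$. Write $f=\hat p_u^j$, $f'=\hat p_v^j$, and $\mu=\sum_x\min\{f(x),f'(x)\}$.
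A vertex $x$ with $f(x),f'(x)>0$ is the center of both ends with probability
$$
\Big(\sum_{y\in V}\max\Big\{\frac{f(y)}{f(x)},\frac{f'(y)}{f'(x)}\Big\}\Big)^{-1}
\ge\frac{\min\{f(x),f'(x)\}}{2-\mu}.
$$
So the edge is cut with probability at most
$$
1-\frac{\mu}{2-\mu}\le2(1-\mu)\le\|p_u^j-p_v^j\|_1+2\kappa_u+2\kappa_v .
$$
Summing over the edges and using (\ref{eq:loss}) and (\ref{eq:smooth}) completes the proof. \qed

\subsection{Proof of the upper bounds in Theorem~\ref{th:main}}

We use the following form of the sampling argument of~\cite{NS,BKS}.

\begin{lm}\label{lm:learn}
Let ${\cal F}$ be a known family of $N$ graphs of maximum degree at most $\delta$, and let $H$ be an
$n$-vertex graph whose components are isomorphic to members of ${\cal F}$. From the components of
$O(N\delta^2/\epsilon^2)$ independent uniform vertices, one can construct a graph that is
$\epsilon$-close to $H$ with probability at least $9/10$.
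\end{lm}

\pf{}
Let $\pi_H$ be the distribution of the type of the component of a uniform vertex. With $r$ samples, the
empirical distribution has expected $l_1$-distance at most $\sqrt{N/r}$ from $\pi_H$. For
$r\ge100N\delta^2/\epsilon^2$, the distance is at most $\epsilon/\delta$ with probability at least
$9/10$. Among the $n$-vertex graphs with components in ${\cal F}$, output a graph $H'$ for which
$\pi_{H'}$ is nearest to the empirical distribution. Then $\|\pi_H-\pi_{H'}\|_1\le2\epsilon/\delta$.
Match isomorphic components of $H$ and $H'$ as far as possible. The unmatched components of the two
graphs have at most $2\epsilon n/\delta$ vertices in total, and hence at most $\epsilon n$ edges. \qed

\pf{ of the upper bounds}
Let $\gamma\le2$. No degree exceeds $(cn)^{1/\gamma}$, so
$2|E|\le n+cn\sum_{i\le(cn)^{1/\gamma}}i^{1-\gamma}$. This is $O(n^{2/\gamma})$ for $\gamma<2$ and
$O(n\log n)$ for $\gamma=2$. We read the whole graph.

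Let $\gamma>2$ and $\epsilon\le1/2$. By Lemma~\ref{lm:degree}, there is an integer
$\delta=\Theta(\epsilon^{-1/(\gamma-2)})$ such that $H=G|\delta$ misses at most $\epsilon n$ edges of
$G$. A query to $H$ costs $O(\delta)$ queries to $G$. By the same lemma, we can choose an integer
$t\ge(\delta+1)^2$, independent of $G$, such that $12\sum_v\min\{d(v),\delta\}^3\le\epsilon nt$ and
$$
t=O(\epsilon^{-2/(\gamma-2)}),\qquad t=O(\epsilon^{-1}\log(1/\epsilon)),\qquad t=O(1/\epsilon)
$$
for $\gamma<4$, $\gamma=4$, and $\gamma>4$, respectively. In the first case this uses
$\delta^{4-\gamma}/\epsilon=O(\delta^2)$.

Put $\ell=\lceil C(\delta/\epsilon)^3\rceil$ for a large constant $C$. If $n<2n_0\delta\ell^2$, we read
$G$ with $\poly(1/\epsilon)$ queries. Otherwise we apply Lemma~\ref{lm:partition} twice.
With the parameter $t$, it gives a partition ${\cal P}^*$ of $H$ into members of ${\cal F}_t$ that cuts
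at most $2\epsilon n$ edges. With the parameter $24\delta^3\ell^2$, it shows that $H$ is
$(48\delta^3\ell^2,\ell^{-2})$-hyperfinite. Hence Lemma~\ref{lm:PO} gives an oracle, with
$\poly(1/\epsilon)$ queries per call, for a partition ${\cal P}$ that cuts at most $\epsilon n$ edges
of $H$ in expectation. With probability at least $9/10$ it cuts at most $10\epsilon n$.

When the oracle returns a part of ${\cal P}$, we read the subgraph of $H$ that it induces, and split it
into induced members of ${\cal F}_t$ while cutting as few edges as possible. Ties are broken by a fixed
rule. Since ${\cal F}_t$ is closed under induced subgraphs, the restriction of ${\cal P}^*$ to the part
is one candidate. So this step cuts at most $2\epsilon n$ further edges in total.

Let $H^*$ be $H$ without all cut edges. It is $13\epsilon$-close to $G$, its components are in
${\cal F}_t$, and the component of any vertex is found with $\poly(1/\epsilon)$ queries.
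By Lemmas~\ref{lm:count} and~\ref{lm:learn}, we obtain with $2^{14t}\poly(1/\epsilon)$ queries a graph
$G'$ that is $14\epsilon$-close to $G$, with overall probability at least $4/5$.
To test $P$, run this with $\epsilon/28$ in place of $\epsilon$, and accept if and only if
$\dist(G',P)\le\epsilon/2$. \qed

\section{Lower Bounds}

\subsection{Gadgets}

One construction serves all five regimes. Let $k\ge64$ be a power of $4$. A {\em layer} is a complete
graph on $\{1,\ldots,k\}$ with two kinds of additional parallel edges.
\begin{itemize}
\item Each pair $i\ne j$ with $i+j>k$ gets one more edge. This spreads out the degrees.
\item For each $1\le a<a'\le k/2$, one of the two perfect matchings between $\{2a-1,2a\}$ and
$\{2a'-1,2a'\}$ is added. The choice stores one bit, which can be read from the multiplicity of the
{\em marked pair} $\{2a,2a'\}$.
\end{itemize}

A {\em gadget} of width $k$ and length $L\ge0$ has $k$ {\em arms} and one more vertex, the {\em apex}.
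For $L=0$, it is one layer all of whose vertices are joined to the apex, and each vertex of the layer
counts as an arm. For $L\ge1$, an arm is a sequence of $L$ layers together with a {\em cap} vertex.
The cap is joined to all vertices of the first layer, and equally numbered vertices of consecutive
layers are joined. For $i\ne j$, vertex $j$ of the last layer of arm $i$ is joined to vertex $i$ of the
last layer of arm $j$. Vertex $i$ of the last layer of arm $i$ is joined to the apex.

We use one length $L_k$ for each width $k$, and call the gadget $\Gamma_k$. It has
$\lambda_k=\max\{1,kL_k\}$ layers. Its number $t_k$ of bits and its number $v_k$ of vertices satisfy
\begin{equation}\label{eq:gadget}
t_k=\lambda_k\binom{k/2}{2}\in\Big[\frac{\lambda_kk^2}{10},\frac{\lambda_kk^2}{8}\Big],
\qquad v_k\le2k\lambda_k\le\frac{20t_k}{k}.
\end{equation}
The string of bits is the {\em label} of the gadget. It affects neither the degrees nor which pairs are
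adjacent. All degrees within a layer lie in $[3k/2,3k)$, and each value occurs at most twice in a layer.

Let $K$ be a power of $4$ that is large in terms of $\gamma$, and let ${\cal K}$ be a set of powers of
$4$ in $[K,K^2]$. Put $\theta=3^{-\gamma}/2$. For each $k\in{\cal K}$ take
$$
N_k=\lfloor\theta nk^{-\gamma}/\lambda_k\rfloor
$$
copies of $\Gamma_k$. They have at most $2\theta n\sum_{k\in{\cal K}}k^{1-\gamma}\le n/2$ vertices.
Add new vertices to reach $n$, and join the new vertices and the apexes by one path whose ends are new
vertices. Call the result $G_\sigma$, where $\sigma$ lists all the labels. We give each bit a fixed
position in the adjacency lists of its four vertices. Then the answer to any query depends on at most
one bit.

\begin{lm}\label{lm:member}
If $c\ge2^\gamma$ and $n_0\ge2$, then $G_\sigma\in\HSF(c,\gamma,n_0)$ for every $\sigma$.
\end{lm}

\pf{}
The bound for degree $2$ holds because $c\ge2^\gamma$. In $G_\sigma$, a cap of $\Gamma_k$ has degree
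$k$ and its apex has degree $k+2$. So a degree $i\ge3$ occurs only for a width with $k\le i<3k$. There
is at most one such width, and the degree occurs at most $2\lambda_kN_k\le n(3k)^{-\gamma}\le ni^{-\gamma}$ times.

A cap and the first layer of its arm form a clique with $k+1$ vertices and $k$ outgoing edges. After it
is contracted, it acts as the cap of the next layer. So every arm contracts to one vertex. The arms and
the apex then form a clique with two outgoing edges. Contracting these cliques leaves a path, which
contracts to one vertex from either end. \qed

Although one arm can be detached with $O(k)$ deletions, breaking up a gadget takes $\Omega(k^2)$.

\begin{lm}\label{lm:robust}
Declare at most $k^2/200$ adjacent pairs of $\Gamma_k$ {\em damaged}. Then some component of the graph
of undamaged adjacent pairs contains at least $3t_k/4$ undamaged marked pairs.
\end{lm}

\pf{}
Call an arm {\em bad} if at least $k/4$ damaged pairs meet it, and {\em good} otherwise. At most $k/25$
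arms are bad. A good arm stays connected, since every cut within an arm is crossed by at least $k-1$
adjacent pairs. Any two arms are linked by an adjacent pair. As $k-2-k/25-k/2>0$, any two good arms
have undamaged links to a common good arm. So all good arms lie in one component. Each arm meets at
most $4t_k/k$ marked pairs. Thus at most $4t_k/25+k^2/200<t_k/4$ marked pairs meet a bad arm or are
damaged. \qed

\subsection{The case $\gamma>2$}

\begin{lm}\label{lm:birthday}
Let $t=\min_{k\in{\cal K}}t_k$, and suppose that $t_k\le2t$ for all $k\in{\cal K}$. If
$$
\epsilon<\epsilon^*:=\frac{\theta}{1000}\sum_{k\in{\cal K}}\frac{k^{2-\gamma}}{\lambda_k}
$$
and $n$ is large enough, then $\epsilon$-testing some property on the graphs $G_\sigma$ needs
$2^{\Omega(t)}$ queries.
\end{lm}

\pf{}
Put $M=\lfloor2^{t/20}\rfloor$. A {\em dictionary} contains at most $M$ labels for each width. Let $P$
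consist of the graphs isomorphic to some $G_\sigma$ whose labels all come from one dictionary.
Call $\sigma$ {\em balanced} if, for each $k$, no label is used by more than $2N_k2^{-t_k}$ copies of
$\Gamma_k$. For large $n$, a uniform $\sigma$ is balanced with probability at least $0.99$. We first
show that $G_\sigma$ is then far from $P$.

Fix a dictionary. Say that it {\em explains} a label of $\Gamma_k$ if there are a gadget $\Gamma'$ of
any width in ${\cal K}$ with a label from the dictionary, a tree $S$ in $\Gamma_k$, and a map
$\varphi$ from the vertices of $S$ to those of $\Gamma'$, such that
\begin{itemize}
\item $\varphi$ sends the edges of $S$ to adjacent pairs, and
\item at least $3t_k/4$ marked pairs of $\Gamma_k$ have both ends in $S$ and, under the given label,
have the same multiplicity as their images.
\end{itemize}
There are at most $K^2M$ choices for $\Gamma'$. The pair $(S,\varphi)$ is determined by a root and its
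image, and, for each other vertex of $S$, by its parent and the position of its image among the
neighbors of the parent's image. Degrees are at most $3K^2$, and by (\ref{eq:gadget}) a gadget has at
most $40t/K$ vertices. So the number of triples $(\Gamma',S,\varphi)$ is at most
$$
K^2M\,(40t/K)^2\,(9K^4+1)^{40t/K}\le2^{t/10},
$$
because $K$ is large and $t\ge K^2/10$. For a fixed triple, a uniform label satisfies the second
condition with probability at most $e^{-t/8}$, by Hoeffding's inequality. Hence every dictionary
explains at most a quarter of the labels of each width.

Let $\sigma$ be balanced and let $G'\in P$. Identify the vertices of $G_\sigma$ and $G'$ by an optimal
bijection. Delete from $G'$ the two path edges at every apex, and call the result $G''$. Its components
are paths and gadgets with labels from a dictionary. Call a pair damaged if its multiplicities in
$G_\sigma$ and $G''$ differ. There are at most $m(G_\sigma,G')+2\sum_kN_k$ damaged pairs.

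Suppose that a copy of $\Gamma_k$ in $G_\sigma$ contains at most $k^2/200$ of them. The component given
by Lemma~\ref{lm:robust} lies within one component of $G''$. That component is not a path, since
$3t_k/4>v_k$. So the label of this copy is explained. As $\sigma$ is balanced, this happens for at most
half of the copies of each width. Consequently, for large $n$,
$$
m(G_\sigma,G')\ge\sum_kN_k\Big(\frac{k^2}{400}-2\Big)\ge\sum_k\frac{N_kk^2}{500}\ge\epsilon^*n .
$$
An $\epsilon$-tester therefore accepts a uniform $G_\sigma$ with probability at most $1/3+0.01$.

Now draw a list of $M$ independent uniform labels for each width, and let each gadget take the label at
an independent uniform position of its list. The resulting graph is in $P$. A query involves at most one
gadget's label. Until two queried gadgets use the same position of the same list, the labels revealed
are independent and uniform. So $q$ queries distinguish this distribution from the uniform one with
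advantage at most $q^2/M$. It follows that $q\ge\sqrt M/2$. \qed

\pf{ of the lower bounds in Theorem~\ref{th:main} for $\gamma>2$}
We apply Lemmas~\ref{lm:member} and~\ref{lm:birthday} with the following parameters.
\begin{itemize}
\item For $2<\gamma<4$, take ${\cal K}=\{K\}$ and $L_K=0$. Then $t=\Theta(K^2)$ and
$\epsilon^*=\Theta(K^{2-\gamma})$.
\item For $\gamma=4$, take all powers of $4$ in $[K,K^2]$, with $L_k=K^6/k^3$. Then
$\lambda_k=K^6/k^2$, every $t_k$ lies in $[K^6/10,K^6/8]$, and $\epsilon^*=\Theta(K^{-6}\log K)$.
\item For $\gamma>4$, fix $K$, and take ${\cal K}=\{K\}$ and $L_K=L\ge1$. Then $t=\Theta(L)$ and
$\epsilon^*=\Theta(1/L)$.
\end{itemize}
Choose $K$ in the first two cases, and $L$ in the third, as large as possible subject to
$\epsilon^*>\epsilon$. Then $t$ is $\Theta(\epsilon^{-2/(\gamma-2)})$,
$\Theta(\epsilon^{-1}\log(1/\epsilon))$, and $\Theta(1/\epsilon)$, respectively. \qed

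\subsection{The case $\gamma\le2$}

The next lemma is stated for a general family of graphs, since we use it again in
Section~\ref{sec:sharp}.

\begin{lm}\label{lm:code}
Let $\Sigma=\{0,1\}^r$ with $r\ge1$, let $T$ be large, and let $(G_\sigma)_{\sigma\in\Sigma^T}$ be
$n$-vertex graphs. Suppose that every query to $G_\sigma$ can be answered by adaptively reading two
coordinates of $\sigma$. Suppose also that for every $\sigma'$, the graph $G_\sigma$ is
$\epsilon$-close to $G_{\sigma'}$ for at most $|\Sigma|^{T/2}$ values of $\sigma$. Then
$\epsilon$-testing some property on these graphs needs more than $T/60$ queries.
\end{lm}

\pf{}
The binary entropy of $1/30$ is less than $1/4$. So, by the Gilbert--Varshamov bound, there is a linear
code $C\subseteq\{0,1\}^T$ of dimension at most $T/4$ whose dual has minimum distance greater than
$T/30$. Regard $C^r$ as a subset of $\Sigma^T$. Any $\lfloor T/30\rfloor$ coordinates of a uniform
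element of $C^r$ are independent and uniform. Let $P$ consist of the graphs isomorphic to some
$G_\sigma$ with $\sigma\in C^r$. An algorithm with at most $T/60$ queries has the same acceptance
probability for uniform $\sigma\in C^r$ and for uniform $\sigma\in\Sigma^T$. In the first case
$G_\sigma\in P$. In the second, $G_\sigma$ is $\epsilon$-close to $P$ with probability at most
$|\Sigma|^{-T/4}$. \qed

\pf{ of the lower bounds in Theorem~\ref{th:main} for $\gamma\le2$}
Use gadgets of length $0$. Let $T$ be the total number of bits, and $n'$ the total number of gadget
vertices.
\begin{itemize}
\item For $\gamma<2$, take ${\cal K}=\{K\}$, where $K$ is the largest power of $4$ with
$\theta nK^{-\gamma}\ge1$. Then $T=\Theta(n^{2/\gamma})$ and $n'=O(n^{1/\gamma})$.
\item For $\gamma=2$, take $K=\Theta(n^{1/8})$ and all powers of $4$ in $[K,K^2]$. Then
$T=\Theta(n\log n)$ and $n'=O(n^{7/8})$.
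\end{itemize}
For large $n$ we have $\epsilon n\le T/100$. Fix $\sigma'$. If $G_\sigma$ is $\epsilon$-close to
$G_{\sigma'}$, then some bijection preserves the multiplicities of all but $T/100$ marked pairs of
$G_\sigma$. The images of the $n'$ gadget vertices thus confine $\sigma$ to a Hamming ball of radius
$T/100$. So there are at most $n^{n'}2^{T/10}\le2^{T/2}$ such $\sigma$. Lemmas~\ref{lm:member}
and~\ref{lm:code}, with $r=1$, give the bound $\Omega(T)$. This completes the proof of
Theorem~\ref{th:main}. \qed

This argument works for all distances up to $T/100=\Omega(|E|)$ edges. The lower bounds for
$\gamma\le2$ therefore remain valid if distance is normalized by $|E|$ in place of $n$.

\section{Isolated Dense Subgraphs}

\subsection{Proof of Theorem~\ref{th:dense}}

Let $G\in\CSF$, and fix a sequence of contractions that witnesses this. Turn its structure forest into
a tree by adding a root, which has fewer than $n_0$ children. The {\em top} of an edge of $G$ is the
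lowest common ancestor of its ends. Let $e_x$ be the number of edges with top $x$. Then
$\sum_xe_x=|E|$, and every inner node $x$ other than the root satisfies
$$
e_x\ge\alpha(k_x)k_x,\qquad b_x\le g(e_x)e_x .
$$
Inequality (\ref{eq:mono}) is no longer available: contraction may now increase degrees without bound.
The next lemma replaces it. Put $\alpha^*(B)=\min\{\sqrt B,\alpha(\sqrt B)\}$.

\begin{lm}\label{lm:window}
Let $B'>B\ge\max\{4,n_0^2\}$. Call a node $x$ {\em heavy} if $e_x>B'$. The number of edges with a heavy
top is at most
\begin{equation}\label{eq:window}
\frac{Bg(B)}{\alpha^*(B')}\,|E|\ +\sum_{v:\,d(v)>B}d(v)\ +\ g(B')\sum_{y:\,B<e_y\le B'}e_y .
\end{equation}
\end{lm}

\pf{}
Take such an edge, and climb from one of its ends to the first heavy node. We enter that node from a
child $y$ that is not heavy, and the edge leaves $W(y)$. So it is enough to bound the sum of $b_y$ over
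the non-heavy children $y$ of heavy nodes.

A heavy node $x$ has $k_x\le e_x/\alpha^*(B')$. This is clear if $k_x\le\sqrt{B'}$. Otherwise $x$ is
not the root, and $e_x\ge\alpha(\sqrt{B'})k_x$. Hence the children with $b_y\le Bg(B)$ contribute at
most the first term. Every other child $y$ is either a leaf of degree greater than $B$, or an inner
node with $B<e_y\le B'$ and $b_y\le g(B')e_y$. \qed

We also use the following published result.

\begin{thm}[\cite{HKNO}]\label{th:HKNO}
For every hyperfinite class of simple graphs of bounded degree and every $\epsilon>0$, there is a
partitioning oracle that cuts at most $\epsilon n$ edges with probability at least $9/10$. Its part
size and its expected number of queries per call are bounded in terms of the class and $\epsilon$.
\end{thm}

\pf{ of Theorem~\ref{th:dense}}
We claim that there is an infinite sequence of disjoint intervals $(B_j,B_j']$, independent of $G$, with
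\begin{equation}\label{eq:intervals}
B_j\to\infty,\qquad\frac{B_jg(B_j)}{\alpha^*(B_j')}\to0,\qquad\sum_j\frac1{g(B_j')}=\infty .
\end{equation}
In case (a), any sufficiently fast-growing sequence works, because $\alpha^*$ tends to infinity.
In case (b), choose an integer $r$ with $2^r\min\{a,1\}\ge6$, and put $B_j=2^{2^{rj}}$ and
$B_j'=B_{j+1}$. Then $\alpha^*(B_j')=\Omega(B_j^3)$, and $\sum_j1/g(B_j')$ diverges since $g$ is
monotone. Discard the indices with $g(B_j)>B_j$. They contribute at most $\sum_j1/B_j<\infty$ to the
series, and the remaining intervals satisfy (\ref{eq:intervals}).

Fix $\epsilon>0$. By Lemma~\ref{lm:degree}, $|E|\le Cn$ for a constant $C$, and from some index on, the
first two terms of (\ref{eq:window}) are each at most $\epsilon n$. Take a finite set of such indices
with $\sum_j1/g(B_j')\ge C/\epsilon$. For one of them, the third term is also at most $\epsilon n$.
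Otherwise, as the intervals are disjoint, we would have $|E|>\epsilon n\sum_j1/g(B_j')\ge Cn$.
Thus, for some $B'$ that is bounded independently of $G$, at most $3\epsilon n$ edges have a heavy top.
Delete them.

Route each remaining edge along its tree path. If the path passes through an inner node $x$, then it
also passes through the lowest non-heavy node $x'$ at or above $x$. So at most
$e_{x'}+b_{x'}\le\Lambda:=B'(1+g(B'))$ paths pass through $x$, and none do if there is no such $x'$.
Let $s=\lceil\Lambda/\epsilon\rceil$. Repeatedly select a lowest node that has more than $s$ leaves of
$V$ below it, and cut off its subtree. At most $n/s$ nodes are selected, and removing them splits the
tree into pieces with at most $s$ vertices of $V$ each. Delete the at most $\Lambda n/s\le\epsilon n$
edges whose paths pass through selected nodes. This shows that $G$ is $(s,4\epsilon)$-hyperfinite, with
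$s$ bounded independently of $G$. So $\CSF$ is hyperfinite.

For testability, choose $\delta$ by Lemma~\ref{lm:degree} so that $G|\delta$ misses at most
$\epsilon n$ edges of $G$. Apply Theorem~\ref{th:HKNO}, with parameter $\epsilon/\delta$, to the simple
graph underlying $G|\delta$. With probability at least $9/10$, the partition cuts at most $\epsilon n$
edges of $G|\delta$. What remains has components of bounded size and degree, and so of boundedly many
types. Lemma~\ref{lm:learn} then gives a graph $3\epsilon$-close to $G$. We abort if the number of
queries exceeds ten times the bound on its expectation, so the total failure probability is at most
$3/10$. As before, rescaling $\epsilon$ and comparing the output with $P$ gives a tester. \qed

\subsection{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

We build a hierarchy of cliques that leaves a constant fraction of all edges to its last step, where
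they can be wired arbitrarily.

\medskip
\pf{ of Theorem~\ref{th:sharp}}
Put $h(x)=\min\{g(x),x^{1/4}\}$. The series $\sum_j1/h(2^{2^j})$ converges. Choose $j_0$ so that its
terms with $j\ge j_0$ sum to at most $1/12$, and let $D_0=2^{2^{j_0}}$. Then $h(D_0)\ge12$, and so
$D_0\ge200$.

A {\em cluster} of level $i$ has $S_i$ vertices and $D_i$ unused half-edges, called {\em ports}.
At level $0$ it is one vertex with $D_0$ ports. At level $i+1$ it consists of
$k_i=1+\lceil2D_i/h(D_i)\rceil$ clusters of level $i$, every two of which are joined by one edge made
from a port of each. With $\eta_i=(k_i-1)/D_i\le3/h(D_i)\le1/4$, we have
$$
S_{i+1}=k_iS_i,\qquad D_{i+1}=k_iD_i(1-\eta_i)\ge D_i^{7/4}.
$$
Once its $k_i$ subclusters are contracted, the cluster is a clique with $e=\binom{k_i}{2}\ge D_i$ edges.
It has $D_{i+1}\le k_iD_i\le h(D_i)e\le g(e)e$ ports, so it will be a community.

Each interval $[2^{2^j},2^{2^{j+1}})$ contains at most two of the $D_i$. Hence $\sum_i\eta_i\le1/2$,
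and for every $J$,
$$
D_J/S_J=D_0\prod_{i<J}(1-\eta_i)\ge100 .
$$

Fix a large $J$, and write $D=D_J$, $S=S_J$, and $T=D+1$. Take $T$ copies of the cluster of level $J$,
with $n'=TS$ vertices in all. For each copy $i$, choose a bijection $\sigma_i$ from its ports to the
other copies. Join copies $i$ and $i'$ by an edge made from the ports $\sigma_i^{-1}(i')$ and
$\sigma_{i'}^{-1}(i)$. The result is $D_0$-regular. With $C=\lceil D_0^\gamma\rceil$, add a disjoint
path to reach $n=Cn'$ vertices, and call the graph $G_\sigma$. It lies in $\SF(c,\gamma)$.
The $T$ contracted clusters form a clique without outgoing edges, and the path contracts from one end.
Two vertices remain, so $G_\sigma\in\CSF$.

Let $r=\lfloor\log D!\rfloor\ge\frac12D\log D$. Restrict each $\sigma_i$ to $2^r$ of the bijections,
which we identify with $\Sigma=\{0,1\}^r$. Adjacency lists are ordered by half-edge, so a query is
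answered by reading at most two coordinates of $\sigma$.

Let $\epsilon=1/C$ and fix $\sigma'$. A graph $G_\sigma$ that is $\epsilon$-close to $G_{\sigma'}$ is
determined by a list of at most $n'$ edits to $G_{\sigma'}$ and by the images of its $n'$ cluster
vertices. This gives at most $n^{2n'}n^{n'}$ graphs. Each of them determines $\sigma$ up to permuting
the ports at each vertex, which leaves at most $(D_0!)^{n'}\le n^{n'}$ choices. Since $n\le D^3$ for
large $J$, the number of such $\sigma$ is at most
$$
n^{4n'}\le2^{12TS\log D}\le2^{0.12\,TD\log D}\le|\Sigma|^{T/2}.
$$
By Lemma~\ref{lm:code}, more than $T/60$ queries are needed. This is $\Omega(\sqrt n)$, because
$n\le CT^2$. \qed

\section{Summary and future work}

We determined the query complexity of testing all properties on $\HSF$ for every exponent $\gamma>1$,
up to a constant factor for $\gamma\le2$ and up to a constant factor in the exponent for $\gamma>2$
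(Theorem~\ref{th:main}). We also extended universal testability from isolated cliques to dense
communities, and found the exact amount of isolation required when the density is polynomial
(Theorems~\ref{th:dense} and~\ref{th:sharp}).

Two quantitative questions remain. Our gadgets store their labels in parallel edges, so the complexity
may be smaller on the simple graphs in $\HSF$. We also have not determined the optimal dependence on
$\epsilon$ for the wider classes $\CSF$.

\end{document}
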